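\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, parskip, fullpage}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\SB}{\overline{\mathrm{S}}}
\newcommand{\sptb}{\overline{\mathrm{spt}}}
\newcommand{\sptcrank}{\overline{\mathrm{sptcrank}}}
\newcommand{\kb}{\overline{k}}

\title{The SPT-Crank for Overpartitions and Lambert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Overpartitions; smallest parts function; spt-crank; congruences; Lambert series.}
\subjclass[2020]{Primary 11P83, 05A17, 33D15}

\begin{document}

\begin{abstract}
Garvan and Jennings-Shaffer defined an spt-crank on marked overpartitions and
proved that it explains the simple congruences modulo $3$ and $5$, and the
parity, of three smallest parts functions. Their proof depends on the rank
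difference formulas of Lovejoy and Osburn and on a machine verification of
modular function identities. We give a short proof of their theorem in full.
After multiplication by either of two theta functions, the generating functions
become sums of Lambert series and products of theta series, from which the
required terms can be read off. The only $q$-series results assumed are the
$q$-binomial theorem, the $q$-Gauss sum, and Jacobi's triple product identity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the combinatorial explanation of congruences for the number
of smallest parts in overpartitions. The subject goes back to Andrews
\cite{Andrews}, who counted the smallest parts in the partitions of $n$ and
found congruences for this count modulo $5$, $7$, and $13$. The first two were
explained by an spt-crank on vector partitions by Andrews, Garvan, and Liang
\cite{AGL}, and in terms of ordinary partitions by Chen, Ji, and Zang
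\cite{CJZ}.

In an overpartition, the first copy of each part may carry an overline. We only
consider overpartitions whose smallest part carries none. Let $\sptb(n)$ be the
total number of smallest parts in these overpartitions of $n$, and write
$\sptb(n)=\sptb_1(n)+\sptb_2(n)$ according as the smallest part is odd or even.
For instance, $6$, $4+2$, $\overline{4}+2$, and $2+2+2$ give $\sptb_2(6)=6$.
The following congruences are due to Bringmann, Lovejoy, and Osburn \cite{BLO}.

\begin{theorem}\label{thm:cong}
For $n\ge0$,
\begin{align*}
\sptb(3n)\equiv\sptb_1(3n)\equiv\sptb_2(3n)\equiv\sptb_2(3n+1)&\equiv0\pmod 3,\\
\sptb_1(5n)\equiv\sptb_2(5n+3)&\equiv0\pmod 5.
\end{align*}
\end{theorem}

In \cite{GJS} Garvan and Jennings-Shaffer found one statistic that explains all
of these congruences, and also the parity of the three functions. Their main
theorem is Theorem \ref{thm:main} below. To prove it they pass by a bijection to
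partition pairs, and use Bailey's Lemma to express the generating functions
through the overpartition rank, a residual crank, and an auxiliary series. Each
of these is then dissected modulo $3$ and $5$. The rank is handled by the
formulas of Lovejoy and Osburn \cite{LO1}. The auxiliary series requires the
valence formula on $\Gamma_1(200)$ and a Maple computation past $q^{1840}$.

Parts of this work have since been revisited. Jennings-Shaffer \cite{JS}
reproved the two congruences for $\sptb_2$ modulo $3$ with a different crank.
Garvan \cite{Garvan1} found a Hecke--Rogers series for the spt-crank generating
function. In \cite{GJS2} the difference between the even and odd generating
functions was evaluated in products. Lovejoy and Osburn \cite{LO2} reduced
overpartition rank differences to identities between modular forms. We know of
no proof of the whole theorem other than the original one.

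The proof given here uses no rank differences, no modular forms, and no
computer. Its closest relative is Garvan's proof \cite{Garvan2} of Dyson's rank
conjecture modulo $5$. From there we take the idea of multiplying by a theta
function and extracting one residue class of exponents, so as to obtain linear
equations for the components of a dissection. What makes the present case short
is the choice of two multipliers for which both equations involve exactly the
two components we need, with multiples of a single series on the right. That
series never has to be evaluated.

Throughout, $0<|q|<1$ and
\[
(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad
(a_1,\dots,a_r;q)_n=(a_1;q)_n\cdots(a_r;q)_n\qquad(0\le n\le\infty).
\]
We assume three classical identities \cite[Chapter 1]{GR}:
\begin{align}
\sum_{n=0}^\infty\frac{(a;q)_n}{(q;q)_n}\,y^n
&=\frac{(ay;q)_\infty}{(y;q)_\infty}\qquad(|y|<1),\label{eq:binom}\\
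\sum_{n=0}^\infty\frac{(a,b;q)_n}{(q,c;q)_n}\Bigl(\frac{c}{ab}\Bigr)^n
&=\frac{(c/a,c/b;q)_\infty}{(c,c/(ab);q)_\infty}\qquad(|c|<|ab|),\label{eq:gauss}\\
\frac{(y;q)_{n+1}(q/y;q)_n}{(q;q)_{2n+1}}
&=\sum_{j=-n}^{n+1}\frac{(-y)^jq^{j(j-1)/2}}{(q;q)_{n+j}(q;q)_{n+1-j}}.\label{eq:fjtp}
\end{align}
These are the $q$-binomial theorem, the $q$-Gauss sum, and the terminating
$q$-binomial expansion of $(yq^{-n};q)_{2n+1}$. The limit $n\to\infty$ of
\eqref{eq:fjtp} is the triple product identity
$(y,q/y,q;q)_\infty=\sum_{j\in\mathbb Z}(-y)^jq^{j(j-1)/2}$.

The next section defines the spt-crank, states the main theorem, and reduces it
to four results on generating functions.

\section{Statement of Results and Preliminaries}

A \emph{marked overpartition} is a pair $(\pi,j)$, where the smallest part $s$
of the overpartition $\pi$ is not overlined and occurs $\nu$ times, and
$1\le j\le\nu$. Thus there are $\sptb(n)$ marked overpartitions of $n$. Let
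$\pi_1$ consist of the non-overlined parts of $\pi$ and $\pi_2$ of the overlined
parts. The parts of $\pi_2$ are distinct and exceed $s$. For $m>s$ put
\[
k(m,s)=\begin{cases}
2^i&\text{if $m=2^ic$ for integers $i\ge0$ and $s<c<2s$},\\
0&\text{otherwise}.
\end{cases}
\]
There is at most one such $c$. When it exists it is the least integer above $s$
with the same odd part as $m$, so this is the function $k$ of
\cite[Section 3.3]{GJS}. Set $\kb=\nu-j+\sum_{m\in\pi_2}k(m,s)$ and
\[
\sptcrank(\pi,j)=\begin{cases}
\#\{\text{parts of $\pi_1$ that are $\ge s+\kb$}\}-\kb&\text{if $\kb>0$},\\
\#\{\text{parts of $\pi_1$}\}-1&\text{if $\kb=0$}.
\end{cases}
\]
Let $N_1(r,\ell,n)$ count the marked overpartitions of $n$ with smallest part
odd and $\sptcrank\equiv r\pmod\ell$. Define $N_2(r,\ell,n)$ in the same way for
smallest part even, and let $N=N_1+N_2$.

\begin{theorem}[Garvan and Jennings-Shaffer]\label{thm:main}
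For $n\ge0$, each of the following numbers is independent of $r$:
\begin{enumerate}
\item[(i)] $N(r,3,3n)$;
\item[(ii)] $N_2(r,3,3n)$, and also $N_2(r,3,3n+1)$;
\item[(iii)] $N_2(r,5,5n+3)$;
\item[(iv)] $N_1(r,3,3n)$;
\item[(v)] $N_1(r,5,5n)$.
\end{enumerate}
For $n\ge1$ and $N_*\in\{N,N_1,N_2\}$ we have $N_*(1,4,n)=N_*(3,4,n)$. Moreover
$|N_*(0,4,n)-N_*(2,4,n)|$ equals $1$ in the following cases and $0$ in all
others:
\begin{enumerate}
\item[(vi)] $N_*=N$, and $n$ is a square or twice a square;
\item[(vii)] $N_*=N_1$, and $n$ is an odd square;
\item[(viii)] $N_*=N_2$, and $n$ is an even square or twice a square.
\end{enumerate}
\end{theorem}

Let $\SB_1(z,q)$ and $\SB_2(z,q)$ be the sums of $z^{\sptcrank(\pi,j)}q^{|\pi|}$
over the marked overpartitions with smallest part odd and even, respectively.
Their terms are given by the following result of \cite{GJS}, which we reprove.

\begin{theorem}\label{thm:gf}
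Let $|z|=1$. The sum of $z^{\sptcrank(\pi,j)}q^{|\pi|}$ over the marked
overpartitions with smallest part $s$ is
\[
T_s(z)=\frac{q^s(q^{2s+2};q^2)_\infty}{(zq^s,z^{-1}q^s;q)_\infty}.
\]
\end{theorem}

For $z\ne0$ let
\[
F_\pm(z)=\sum_{n=0}^\infty\frac{(z,z^{-1};q)_n(\pm q)^n}{(q^2;q^2)_n},
\]
and for $|z|=1$, $z\neq1$, let
\[
C=\frac{z+1}{z-1}\cdot\frac{(q^2;q^2)_\infty}{(zq,z^{-1}q;q)_\infty},\qquad
R=C\,F_+(z),\qquad P=C\,F_-(z).
\]
For $s\ge1$, the term of index $s$ in $C\,F_+(z)$ is $-(z-z^{-1})T_s(z)$. Hence
\begin{equation}\label{eq:RPC}
2(z-z^{-1})\SB_1(z,q)=P-R,\qquad 2(z-z^{-1})\SB_2(z,q)=2C-P-R.
\end{equation}

From now on $d$ runs over odd integers, of either sign unless stated otherwise,
and $\chi(d)=(-1)^{(d-1)/2}$. Note that $\chi(-d)=-\chi(d)$. We use two theta
series, whose product forms come from the triple product identity, and one
Lambert series:
\begin{align}
\vartheta(a)&=\sum_d\chi(d)a^dq^{(d^2-1)/4}
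=(a-a^{-1})(a^2q^2,a^{-2}q^2,q^2;q^2)_\infty,\label{eq:theta}\\
t(a)&=\sum_d a^dq^{(d^2-1)/8}
=(a+a^{-1})(-a^2q,-a^{-2}q,q;q)_\infty,\label{eq:t}\\
L(a,b)&=\sum_d\chi(d)a^dq^{(d^2-1)/4}\,\frac{1+bq^d}{1-bq^d}.\label{eq:L}
\end{align}
Here $a\ne0$ and $|b|=1$. In the next two theorems $|x|=1$, $z=x^2\ne1$, and
$\alpha=x+x^{-1}$.

\begin{theorem}\label{thm:first}
We have
\[
\vartheta(x)R=L(x,x^{-2}),\qquad
\vartheta(x)P=L(x,x^{2}),\qquad
\vartheta(x)C=\frac{\alpha}{2}L(1,x^2).
\]
Also $t(1)^2=2L(1,1)$.
\end{theorem}

\begin{theorem}\label{thm:second}
We have
\[
\vartheta(x^2)R=L(x^2,1)+L(1,1),\qquad
\vartheta(x^2)P=t(x)^2,\qquad
\vartheta(x^2)C=\frac{\alpha}{2}\,t(1)\,t(x).
\]
\end{theorem}

From these identities we obtain the information we need at roots of unity. Let
$\zeta_\ell$ be a primitive $\ell$th root of unity.

\begin{theorem}\label{thm:diss}\leavevmode
\begin{enumerate}
\item[(a)] $\SB_1(\zeta_3,q)$ has no terms $q^{3n}$, and $\SB_2(\zeta_3,q)$ has
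no terms $q^{3n}$ or $q^{3n+1}$.
\item[(b)] $\SB_1(\zeta_5,q)$ has no terms $q^{5n}$, and $\SB_2(\zeta_5,q)$ has
no terms $q^{5n+3}$.
\item[(c)] $\SB_1(i,q)=\sum_{n\ge1}q^{(2n-1)^2}$ and
$\SB_2(i,q)=\sum_{n\ge1}q^{4n^2}-\sum_{n\ge1}(-1)^nq^{2n^2}$.
\end{enumerate}
\end{theorem}

The main theorem follows at once. For $e=1,2$, the coefficient of $q^n$ in
$\SB_e(\zeta_\ell,q)$ is $\sum_{r=0}^{\ell-1}N_e(r,\ell,n)\zeta_\ell^r$. When
$\ell$ is prime, $1+y+\dots+y^{\ell-1}$ is irreducible over $\mathbb Q$, so this
coefficient vanishes only if the $N_e(r,\ell,n)$ are all equal. Thus (a) and (b)
give (ii)--(v), and (i) follows from (ii) and (iv). Since $T_s(z)=T_s(z^{-1})$,
we have $N_e(1,4,n)=N_e(3,4,n)$, and so the coefficient of $q^n$ in $\SB_e(i,q)$
is $N_e(0,4,n)-N_e(2,4,n)$. No positive integer is both a square and twice a
square, so (c) gives (vi)--(viii).

We prove Theorem \ref{thm:gf} in Section 3, Theorems \ref{thm:first} and
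\ref{thm:second} in Section 4, and Theorem \ref{thm:diss} in Section 5. Section
6 relates the identities used here to known ones.

\section{Combinatorial Interpretations}

The following calculation replaces the bijection and the partition pairs of
\cite[Section 3]{GJS}. Its use of binary expansions is the generating function
form of the Glaisher-type map constructed there.

\begin{proof}[Proof of Theorem \ref{thm:gf}]
Given $(\pi,j)$ with smallest part $s$, put $h=\nu-j$ and delete $h+1$ copies of
$s$ from $\pi_1$, leaving a partition $\lambda$. Then
$|\pi|=s+|\lambda|+hs+|\pi_2|$. Since $\lambda$ has $j-1$ parts equal to $s$,
the triple $(\lambda,h,\pi_2)$ determines $(\pi,j)$. Its entries range
independently over the partitions into parts $\ge s$, the integers $h\ge0$, and
the partitions into distinct parts $>s$. The two cases in the definition of the
spt-crank now merge into
\begin{equation}\label{eq:crank}
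\sptcrank(\pi,j)=\#\{\text{parts of $\lambda$ that are $\ge s+\kb$}\}-\kb.
\end{equation}
Indeed, if $\kb>0$ then the deleted parts were not being counted. If $\kb=0$
then $h=0$, one part was deleted, and every part of $\lambda$ is counted.

The number $\kb$ depends only on $(h,\pi_2)$. For $s<c<2s$ we have
$\prod_{i\ge0}\bigl(1+(yq^c)^{2^i}\bigr)=1/(1-yq^c)$. Therefore, for $|y|\le1$,
\[
\sum_{h,\pi_2}y^{\kb}q^{hs+|\pi_2|}
=\frac{1}{1-yq^s}\prod_{m>s}\bigl(1+y^{k(m,s)}q^m\bigr)
=\frac{W}{(yq^s;q)_s}
=W\sum_{k=0}^\infty\frac{(q^s;q)_k}{(q;q)_k}\,y^kq^{sk},
\]
where $W$ is free of $y$ and the last step is \eqref{eq:binom}. Setting $y=1$
shows that $W=(q^{s+1};q)_{s-1}(-q^{s+1};q)_\infty$, and hence
$W\,(q^{2s};q)_\infty=(q^{2s+2};q^2)_\infty$.

When $\kb=k$, by \eqref{eq:crank} the sum over $\lambda$ contributes
$z^{-k}/\bigl((q^s;q)_k(zq^{s+k};q)_\infty\bigr)$. By \eqref{eq:binom} again,
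the total is
\[
\frac{Wq^s}{(zq^s;q)_\infty}\sum_{k=0}^\infty\frac{(zq^s;q)_k}{(q;q)_k}(z^{-1}q^s)^k
=\frac{Wq^s(q^{2s};q)_\infty}{(zq^s,z^{-1}q^s;q)_\infty}=T_s(z).\qedhere
\]
\end{proof}

\begin{example}[$n=6$]
The marked overpartitions of $6$ with smallest part even are listed below. Each
residue modulo $3$ occurs twice, as Theorem \ref{thm:main}(ii) requires.
\[
\begin{array}{cccccc}
(\pi,j)&\lambda&h&\pi_2&\kb&\sptcrank\\ \hline
(6,1)&\emptyset&0&\emptyset&0&0\\
(4+2,1)&4&0&\emptyset&0&1\\
(\overline4+2,1)&\emptyset&0&4&0&0\\
(2+2+2,1)&\emptyset&2&\emptyset&2&-2\\
(2+2+2,2)&2&1&\emptyset&1&-1\\
(2+2+2,3)&2+2&0&\emptyset&0&2
\end{array}
\]
\end{example}

\section{Proofs of Theorems \ref{thm:first} and \ref{thm:second}}

The identities of Theorem \ref{thm:first} are specializations of a single
formula with a free parameter $a$. Theorem \ref{thm:second} comes from a
telescoping sum.

\begin{proof}[Proof of Theorem \ref{thm:first}]
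Let $|z|=1$, where for now $z=1$ is allowed, and put
\[
K=\frac{(q^2;q^2)_\infty^2}{(zq,z^{-1}q;q^2)_\infty}.
\]
By \eqref{eq:fjtp} in base $q^2$ with $y=a^2$,
\begin{equation}\label{eq:pn}
p_n(a):=(a-a^{-1})\frac{(a^2q^2,a^{-2}q^2;q^2)_n}{(q^2;q^2)_{2n+1}}
=\sum_{r=0}^n\frac{(-1)^rq^{r^2+r}(a^{2r+1}-a^{-2r-1})}{(q^2;q^2)_{n-r}(q^2;q^2)_{n+r+1}}.
\end{equation}
For $d=2r+1>0$, the sum \eqref{eq:gauss} in base $q^2$ gives
\begin{align*}
K\sum_{n=r}^\infty\frac{(zq,z^{-1}q;q^2)_n\,q^{2n+1}}{(q^2;q^2)_{n-r}(q^2;q^2)_{n+r+1}}
&=\frac{q^dK\,(zq,z^{-1}q;q^2)_r}{(q^2;q^2)_d}
\sum_{m=0}^\infty\frac{(zq^d,z^{-1}q^d;q^2)_m\,q^{2m}}{(q^2,q^{2d+2};q^2)_m}\\
&=\frac{q^d}{(1-zq^d)(1-z^{-1}q^d)}=\frac{1}{q^d+q^{-d}-z-z^{-1}}.
\end{align*}
Inserting \eqref{eq:pn} and interchanging the absolutely convergent sums, we get
\begin{equation}\label{eq:M}
M(a):=K\sum_{n=0}^\infty(zq,z^{-1}q;q^2)_n\,q^{2n+1}p_n(a)
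=\sum_d\frac{\chi(d)a^dq^{(d^2-1)/4}}{q^d+q^{-d}-z-z^{-1}}.
\end{equation}
Because
\[
\frac{1+z^{\pm1}q^d}{1-z^{\pm1}q^d}=\frac{q^{-d}-q^d\pm(z-z^{-1})}{q^d+q^{-d}-z-z^{-1}},
\]
the second expression in \eqref{eq:M} shows that
\begin{equation}\label{eq:LM}
L(a,z^{\pm1})=M(a/q)-M(aq)\pm(z-z^{-1})M(a).
\end{equation}
The product in \eqref{eq:pn} gives
\[
q\,p_n(a/q)=\frac{(a^2,a^{-2};q^2)_n}{(q^2;q^2)_{2n+1}}\cdot
\frac{a^2-q^{2n}-q^{2n+2}+a^{-2}q^{4n+2}}{a-a^{-1}},
\]
and $-q\,p_n(aq)=q\,p_n(a^{-1}/q)$ is the same expression with $a$ replaced by
$a^{-1}$. Adding the two, we obtain an identity of Laurent polynomials in $a$:
\[
q\,p_n(a/q)-q\,p_n(aq)=(a+a^{-1})\frac{(a^2,a^{-2};q^2)_n}{(q^2;q^2)_{2n}}.
\]
So by the first expression in \eqref{eq:M}, equation \eqref{eq:LM} becomes
\begin{equation}\label{eq:master}
L(a,z^{\pm1})=K\sum_{n=0}^\infty(zq,z^{-1}q;q^2)_n
\left((a+a^{-1})\frac{(a^2,a^{-2};q^2)_n\,q^{2n}}{(q^2;q^2)_{2n}}
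\pm(z-z^{-1})q^{2n+1}p_n(a)\right).
\end{equation}

At $a=1$ only the first term with $n=0$ survives, so $L(1,z)=2K$. At $a=x$,
where $z=x^2$, we have $(z-z^{-1})(x-x^{-1})=-\alpha(1-z)(1-z^{-1})$. The $n$th
summand in \eqref{eq:master} is then $\alpha$ times the sum of the terms of
index $2n$ and $2n+1$ in $F_\mp(z)$. Thus $L(x,z^{\pm1})=\alpha KF_\mp(z)$. For
$z\ne1$ we have $\vartheta(x)C=\alpha K$ by \eqref{eq:theta}, and the first
three identities follow. Lastly, \eqref{eq:t} gives
$t(1)=2(q^2;q^2)_\infty/(q;q^2)_\infty$, so the case $z=1$ of $L(1,z)=2K$ is
$2L(1,1)=t(1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By \eqref{eq:theta},
\begin{equation}\label{eq:thetaz}
\vartheta(z)=(q^2;q^2)_\infty(-z,-z^{-1}q,zq,z^{-1};q)_\infty.
\end{equation}
With \eqref{eq:t} and \eqref{eq:gauss} we find
\[
\vartheta(z)C=\alpha^2(q^2;q^2)_\infty^2(-zq,-z^{-1}q;q)_\infty
=\frac{\alpha}{2}\,t(1)\,t(x),\qquad
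F_-(z)=\frac{(-zq,-z^{-1}q;q)_\infty}{(-q;q)_\infty^2}.
\]
The first formula is the identity for $C$, and the product of the two is the
identity for $P$.

It remains to treat
\[
f(z):=\vartheta(z)R=(q^2;q^2)_\infty^2(-z,-z^{-1}q;q)_\infty(1+z^{-1})F_+(z).
\]
The right side defines $f$ as a holomorphic function on
$\mathbb C\setminus\{0\}$, and $f(-1)=0$. Put $u=qz$ and $v=z^{-1}$, so that
$uv=q$. For $n\ge1$ we have
$(v,v^{-1};q)_n=(1-v^{-1})(1-vq^{n-1})(u,v;q)_{n-1}$, and likewise with $u$ and
$v$ exchanged. Hence
\begin{align*}
&q^n\bigl(u(1+v)(v,v^{-1};q)_n-v(1+u)(u,u^{-1};q)_n\bigr)\\
&\qquad=q^n(u,v;q)_{n-1}\bigl((q-u^2/q)(1-vq^{n-1})-(q-v^2/q)(1-uq^{n-1})\bigr)\\
&\qquad=(u-v)(u,v;q)_{n-1}\bigl(q^{2n}+q^{2n-1}-(u+v)q^{n-1}\bigr)\\
&\qquad=(u-v)\bigl((u,v;q)_n-(1-q^{2n})(u,v;q)_{n-1}\bigr).
\end{align*}
For $n=0$ the left side is $u-v$. After division by $(q^2;q^2)_n$ the sum over
$n$ telescopes, leaving
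\begin{equation}\label{eq:tele}
u(1+v)F_+(v)-v(1+u)F_+(u)=(u-v)\frac{(u,v;q)_\infty}{(q^2;q^2)_\infty}.
\end{equation}
Multiply this by $u^{-1}(q^2;q^2)_\infty^2(-z,-z^{-1}q;q)_\infty$. Since
$F_+(v)=F_+(z)$ and $(-qz,-z^{-1};q)_\infty=z^{-1}(-z,-z^{-1}q;q)_\infty$, the
left side becomes $f(z)-f(qz)$. By \eqref{eq:thetaz} and \eqref{eq:theta} we
then have
\[
f(z)-f(qz)=(1-q^{-1}z^{-2})\vartheta(z)=\sum_d\chi(d)z^dq^{(d^2-1)/4}(1+q^d).
\]
Comparing Laurent coefficients gives $f(z)=f_0+L(z,1)$ with $f_0$ independent of
$z$. As $f(-1)=0$ and $L(z,1)$ is odd in $z$, we conclude that $f_0=L(1,1)$.
\end{proof}

\section{Dissections}

For a fixed modulus $\ell$ and a power series $G$ in $q$, let $[G]_r$ be the sum
of those terms of $G$ whose exponent is congruent to $r$ modulo $\ell$. Pairing
$d$ with $-d$ in \eqref{eq:L} and expanding the geometric series gives
\begin{equation}\label{eq:Lexp}
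L(a,b)=\sum_{d>0}\sum_{k\ge0}\varepsilon_k\,\chi(d)\,(a^db^k+a^{-d}b^{-k})\,q^{(d(d+4k)-1)/4},
\end{equation}
where $\varepsilon_0=1$ and $\varepsilon_k=2$ for $k\ge1$. In parts (a) and (b)
we write $\zeta_\ell=z=x^2$, where $x$ is also a primitive $\ell$th root of
unity. Then $z-z^{-1}\ne0$, so by \eqref{eq:RPC} we may work with $P-R$ and
$2C-P-R$ in place of $\SB_1$ and $\SB_2$.

\begin{proof}[Proof of Theorem \ref{thm:diss}(a)]
Let $\ell=3$, so that $\alpha=-1$. The exponent in \eqref{eq:Lexp} is congruent
to $0$ exactly when $(d,k)\equiv\pm(1,0)$, and to $1$ exactly when
$(d,k)\equiv\pm(1,1)$. So there are series $D_0$ and $D_1$ such that, for all
cube roots of unity $a$ and $b$,
\[
[L(a,b)]_0=(a+a^{-1})D_0,\qquad [L(a,b)]_1=(ab+a^{-1}b^{-1})D_1.
\]
Theorem \ref{thm:first} now gives the following table.
\[
\begin{array}{c|ccc}
X&R&P&C\\ \hline
{[\vartheta(x)X]_0}&-D_0&-D_0&-D_0\\
{[\vartheta(x)X]_1}&-D_1&2D_1&\frac12D_1
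\end{array}
\]
Since $\vartheta(x)=(x-x^{-1})(q^6;q^6)_\infty$ is a nonzero series in $q^3$, it
follows that
\[
[P-R]_0=[2C-P-R]_0=[2C-P-R]_1=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diss}(b)]
Let $\ell=5$, so that $\alpha^2+\alpha=1$ and
$x^2+x^{-2}=\alpha^2-2=-1/\alpha$. The exponent in \eqref{eq:Lexp} is congruent
to $0$ exactly when $d(d-k)\equiv1$, that is, when $(d,k)\equiv\pm(1,0)$ or
$\pm(2,-1)$. So there are series $D$ and $E$ such that, for all fifth roots of
unity $a$ and $b$,
\begin{equation}\label{eq:L5}
[L(a,b)]_0=(a+a^{-1})D+(a^2b^{-1}+a^{-2}b)E.
\end{equation}
The exponent $(d^2-1)/8$ in \eqref{eq:t} is congruent to $0$, $1$, or $3$, and
is congruent to $0$ exactly when $d\equiv\pm1$. Two of these residues have sum
$0$ only if both are $0$. Also $[t(x)]_0=\frac\alpha2[t(1)]_0$. Therefore, by
$t(1)^2=2L(1,1)$ and \eqref{eq:L5},
\[
[t(x)^2]_0=\frac\alpha2\,[t(1)t(x)]_0=\frac{\alpha^2}{4}\,[t(1)^2]_0=\alpha^2(D+E).
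\]
Theorems \ref{thm:first} and \ref{thm:second} now give the first three rows of
the following table, and these give the last two.
\[
\begin{array}{c|cc}
X&[\vartheta(x)X]_0&[\vartheta(x^2)X]_0\\ \hline
R&\alpha D+\alpha E&\alpha^2D+(2+\alpha)E\\
P&\alpha D+2E&\alpha^2D+(1-\alpha)E\\
C&\alpha D-\frac12E&\alpha^2D+(1-\alpha)E\\ \hline
P-R&(2-\alpha)E&-(1+2\alpha)E\\
2C-P-R&-(3+\alpha)E&-(1+2\alpha)E
\end{array}
\]

Let $A$ and $B$ be the sums of $\chi(d)q^{(d^2-1)/4}$ over $d\equiv1$ and
$d\equiv2\pmod5$, respectively. The exponents in $A=1+\cdots$ are all congruent
to $0$, and those in $B=q^2+\cdots$ are all congruent to $2$. In $\vartheta(x)$
and $\vartheta(x^2)$ the terms with $5\mid d$ cancel in pairs, so
\[
\vartheta(x)=(x-x^{-1})(A+\alpha B),\qquad\vartheta(x^2)=(x-x^{-1})(\alpha A-B).
\]
With $\delta=(x-x^{-1})(1+\alpha^2)\ne0$, this says
\[
\delta A=\vartheta(x)+\alpha\,\vartheta(x^2),\qquad
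\delta B=\alpha\,\vartheta(x)-\vartheta(x^2).
\]
For any $X$ we have $[AX]_0=A[X]_0$ and $[BX]_0=B[X]_3$. Hence by the table
\begin{align*}
\delta A\,[P-R]_0&=\bigl((2-\alpha)-\alpha(1+2\alpha)\bigr)E=2(1-\alpha-\alpha^2)E=0,\\
\delta B\,[2C-P-R]_3&=\bigl(-\alpha(3+\alpha)+(1+2\alpha)\bigr)E=(1-\alpha-\alpha^2)E=0.
\end{align*}
Since $A$ and $B$ are nonzero, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diss}(c)]
Let $\phi(q)=\sum_{n\in\mathbb Z}q^{n^2}$. By the triple product identity
$\phi(-q)=(q;q)_\infty/(-q;q)_\infty$, and so
\[
\phi(-q^2)=\frac{(q^2;q^2)_\infty}{(-q^2;q^2)_\infty},\qquad
\phi(\pm q)=\phi(-q^2)\frac{(\mp q;q^2)_\infty}{(\pm q;q^2)_\infty}.
\]
Take $z=i$. Since $(i,-i;q)_n=(-1;q^2)_n$, we have
$F_\pm(i)=(\mp q;q^2)_\infty/(\pm q;q^2)_\infty$ by \eqref{eq:binom}. Thus
$C=-i\phi(-q^2)$, $R=-i\phi(q)$, and $P=-i\phi(-q)$. Now \eqref{eq:RPC} reads
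\[
\SB_1(i,q)=\frac{\phi(q)-\phi(-q)}4,\qquad
\SB_2(i,q)=\frac{\phi(q)+\phi(-q)-2\phi(-q^2)}4,
\]
which is (c).
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and with it that of Theorem
\ref{thm:cong}.

\section{Remarks}

Up to the factor $(z+1)/(z-1)$, the series $R$ and $C$ are the generating
functions of the overpartition rank and the residual crank, and \eqref{eq:RPC}
corresponds to the rank and crank decompositions in \cite{GJS}. The product form
of $P$ appears in \cite{GJS2}. None of these facts was assumed above.

The individual formulas in Theorems \ref{thm:first} and \ref{thm:second} belong
to the known theory of Appell--Lerch series, and we proved them directly to keep
the argument elementary and complete. In the notation of Hickerson and Mortenson
\cite{HM}, the formula for $\vartheta(x)R$ says $R=2m(z^{-2}q,q^2,z)-1$; see
\cite[(4.7)]{HM} and \cite[Section 3]{LO2}. The formulas for $\vartheta(x)P$ and
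$\vartheta(x^2)R$ can also be reached by changing the third argument of $m$ with
\cite[Theorem 3.3]{HM}. The identity $L(1,z)=2K$ is the classical partial
fraction expansion of the reciprocal of a theta function. Equation \eqref{eq:M}
is an instance of Bailey's Lemma, and the finite expansion behind the even terms
of \eqref{eq:master} is \cite[Proposition 4.1]{Garvan1}. Equation
\eqref{eq:tele} is a form of the standard $q$-difference equation for the
universal mock theta function $g_2$. The contribution of this paper is to
combine these formulas, for the two multipliers $\vartheta(x)$ and
$\vartheta(x^2)$, so that Theorem \ref{thm:main} reduces to the two tables of
Section 5.

The paper \cite{GJS} contains further results outside its main theorem, namely
explicit products for the components of several dissections and congruences for
partitions without repeated odd parts. We have not reproved those here.

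\end{document}
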